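\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbf Z}\nc{\A}{\mathbf A}\nc{\Pp}{\mathbf P}\nc{\T}{\mathbf T}
\nc{\Gm}{{\mathbf G_{\mathrm m}}}\nc{\SH}{\mathbf{SH}}
\nc{\Oo}{\mathcal O}\nc{\sP}{\mathcal P}\nc{\sN}{\mathcal N}
\nc{\sL}{\mathcal L}\nc{\sS}{\mathcal S}\nc{\sZ}{\mathcal Z}
\nc{\KGL}{\mathrm{KGL}}\nc{\kgl}{\mathrm{kgl}}\nc{\MGL}{\mathrm{MGL}}
\nc{\KH}{\mathrm{KH}}\nc{\HZ}{\mathrm H\mathbf Z}
\nc{\Sm}{\mathrm{Sm}}\nc{\Vect}{\mathcal V\mathrm{ect}}\nc{\FSyn}{\mathrm{FSyn}}
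\nc{\GL}{\mathrm{GL}}\nc{\Sp}{\mathrm{Sp}}\nc{\id}{\mathrm{id}}
\nc{\mot}{\mathrm{mot}}\nc{\Nis}{\mathrm{Nis}}\nc{\fr}{\mathrm{fr}}
\nc{\an}{\mathrm{an}}\nc{\et}{\mathrm{\acute et}}\nc{\cdh}{\mathrm{cdh}}
\nc{\Str}{\Sigma^\infty_{\mathrm{tr}}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\map}{map}\DeclareMathOperator*{\colim}{colim}

\title{Slices of twisted K-theory over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the slices of twisted homotopy K-theory with integral coefficients, for every $\Gm$-gerbe on every quasi-compact quasi-separated scheme. They are the Tate twists of the twisted motivic cohomology spectrum of Elmanto, Nardin and Yakerson. This yields a twisted motivic spectral sequence in all characteristics, mixed characteristic included, and for singular schemes. For a general twist the computation was known for regular schemes over a field, after inverting the characteristic. For smooth schemes over any field we also prove the expected comparison with the twisted higher Chow groups and the spectral sequence of Kahn and Levine.
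\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Brauer classes of interest are lost if one inverts the characteristic, or works only with regular schemes over a field. Here are two instances.

\begin{ex}
The Brauer group of a supersingular K3 surface over an algebraically closed field of characteristic $p$ is infinite and is killed by $p$. The index of any of its elements at any point is a power of $p$. Coefficients twisted by the index therefore become untwisted once $p$ is inverted.
\end{ex}

\begin{ex}
A Brauer class on a variety over a number field spreads out to a model over a ring of $S$-integers, and this model contains no field. On a singular scheme, $H^2_\et(X,\Gm)$ may moreover contain classes of infinite order, which come from no Azumaya algebra.
\end{ex}

Our aim is to construct the twisted motivic spectral sequence in a generality that covers these cases. For $\alpha\in H^2_\et(X,\Gm)$, let $K^\alpha(X)$ be the K-theory of $\alpha$-twisted perfect complexes, and let $\KH^\alpha(X)$ be its $\A^1$-invariant version. The latter is represented by a motivic spectrum $\KGL^\alpha$. Elmanto, Nardin and Yakerson \cite{ENY} defined the \emph{twisted motivic cohomology spectrum} $\HZ^\alpha=\Sigma^\infty_\fr\Z^\alpha$, where $\Z^\alpha\subset\Z$ is the sheaf of multiples of the index of $\alpha$. They identified the slices of $\KGL^\alpha$ with the Tate twists of $\HZ^\alpha$ after inverting the exponential characteristic, for regular schemes over a field whose local rings are G-rings. Integrally this was known for classes pulled back from a perfect field \cite{KL,ENY}. We remove all of these hypotheses.

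\begin{thm}[Theorem~\ref{thm:slices} and Corollary~\ref{cor:ss}]\label{thm:intro1}
Let $X$ be a quasi-compact quasi-separated scheme and $\alpha\in H^2_\et(X,\Gm)$. There are equivalences in $\SH(X)$, compatible with arbitrary base change,
\[
s_q\KGL^\alpha\simeq\Sigma^q_\T\HZ^\alpha\qquad(q\in\Z).
\]
If $X$ has finite valuative dimension, for instance if it is noetherian of finite Krull dimension, there is a strongly convergent spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=H^{p-q}_\mot(X;\Z^\alpha(-q))\Rightarrow\KH^\alpha_{-p-q}(X),
\end{equation}
concentrated in $q\le0$. If $X$ is moreover regular and noetherian, the abutment is $K^\alpha_{-p-q}(X)$.
\end{thm}

For an Azumaya algebra on a variety, Kahn and Levine \cite{KL} introduced a subcomplex $z^n_\alpha(X)$ of Bloch's cycle complex, in which the multiplicity of a subvariety must be divisible by the index of $\alpha$ at its generic point. They obtained a spectral sequence starting from its homology. The authors of \cite{ENY} expected that this complex computes twisted motivic cohomology even when $\alpha$ does not come from the base field, and that the two spectral sequences agree. Both statements hold, with integral coefficients.

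\begin{thm}[Theorem~\ref{thm:cycles}]\label{thm:intro2}
Let $X$ be a smooth separated scheme of finite type over a field, and let $\alpha$ be the class of an Azumaya algebra on $X$. Then
\[
H^i_\mot(X;\Z^\alpha(n))\simeq H_{2n-i}(z^n_\alpha(X)),
\]
and \eqref{eq:ss} is the spectral sequence of \cite[Corollary~6.1.4]{KL}.
\end{thm}

The main difficulty in Theorem~\ref{thm:intro1} is to show that $\HZ^\alpha$ has no cohomology in negative weights, a property that cannot be checked on residue fields. By cdh descent and Milnor excision, the question reduces to henselian valuation rings of rank at most one. There we compute the term that glues the generic fiber to the special fiber. It is a Suslin complex in which the affine line is replaced by the henselian unit disc (Theorem~\ref{thm:nearby}). The same formula handles imperfect fields.

\subsection*{Vista}
On a singular scheme the abutment of \eqref{eq:ss} cannot in general be $K^\alpha$, since the $E_2$-page is $\A^1$-invariant. For $\alpha=0$, a motivic filtration on K-theory itself was built by Elmanto--Morrow \cite{EM} and Bouis \cite{Bouis}, with graded pieces $\Z(n)^\mot[2n]$. We do not address the following question.

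\begin{question}
Does $K^\alpha(X)$ have a natural filtration whose $n$-th graded piece is the pullback of $\Z(n)^\mot(X)[2n]\to\Gamma(X,\Sigma^n_\T\HZ)\leftarrow\Gamma(X,\Sigma^n_\T\HZ^\alpha)$?
\end{question}

\subsection*{Comparison with other works}
For $\alpha=0$, Theorem~\ref{thm:intro1} is due to Bachmann \cite{Bac} over Dedekind schemes and to Bachmann--Elmanto--Morrow \cite{BEM} in general. We follow \cite{BEM} in reducing to valuation rings of rank at most one. Their proof then compares motivic cohomology with truncated syntomic cohomology. That comparison does not apply to $\Z^\alpha$, which is \'etale-locally equal to $\Z$.

Sections~\ref{sec:berk} and~\ref{sec:nearby} replace it by henselian versions of Voevodsky's theorems on presheaves with transfers \cite{Voe00} and on cancellation \cite{Voe10}. The idea that these theorems have non-archimedean analogues for overconvergent presheaves is due to Ayoub \cite{Ayoub}; see also Scholze's Berkovich motives \cite{Scholze}. Henselian generic fibers were used to study framed motives over one-dimensional bases by Druzhinin--Kolderup--\O stv\ae r \cite{DKO20}. Our Corollary~\ref{cor:fields} is a cancellation theorem over all fields. In the framed setting, imperfect fields are treated by Druzhinin (see \cite[\S2.2]{DKO24}) and, with the characteristic inverted, by Garkusha \cite{Gar}. We prove the statements we need directly.

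From \cite{ENY} we take the definition of $\HZ^\alpha$ and the observation that a Brauer class is locally pulled back from a coefficient field. The use of birational geometry to compute slices comes from \cite{BE,ENY}. The proof of Theorem~\ref{thm:intro2} relies on the moving lemmas of \cite{KL,Lev06} and on a semilocal argument in the style of \cite{Lev08}.

\subsection*{Summary}
Section~\ref{sec:recall} recalls transfers and twisted K-theory and proves base change. Section~\ref{sec:berk} studies functors with transfers on Berkovich spectra, and Section~\ref{sec:nearby} applies them to motivic spectra over a valuation ring. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:slices} and Theorem~\ref{thm:intro2} in Section~\ref{sec:cycles}.

\subsection*{Notation}
All schemes are quasi-compact and quasi-separated. A presheaf of spectra on $\Sm_S$ is \emph{motivic} if it is an $\A^1$-invariant Nisnevich sheaf. Presheaves are extended to ind-smooth algebras by filtered colimits. Over an affine base we identify Nisnevich sheaves with their restrictions to affine schemes. We write $\T=(\Pp^1,\infty)$. For $E\in\SH(S)$ and an $S$-scheme $X$ we put $\Gamma(X,E)=\map(\mathbf 1_X,E_X)$, and $\omega^\infty E$ is the restriction of $\Gamma(-,E)$ to $\Sm_S$. The effective covers and slices are $f_n$ and $s_n$. A functor on rings is \emph{finitary} if it preserves filtered colimits.

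\section{Recollection on transfers and twisted K-theory}\label{sec:recall}

For $Y\in\Sm_S$ and an $S$-scheme $U$, let $\FSyn(U,Y)$ be the groupoid of spans $U\leftarrow Z\to Y$ with $Z\to U$ finite syntomic. Let $h(Y)(U)$ be its group completion under disjoint union, a connective spectrum. We denote by $\sP(S)$ the $\infty$-category of additive presheaves of spectra on the category of such spans between smooth $S$-schemes. It is generated under colimits and shifts by the $h(Y)$, and $h(Y)\otimes h(Y')=h(Y\times Y')$. Let $G$ be the reduced summand of $h(\Gm)$. We use the following results.

\begin{enumerate}
\item[(F1)] Motivic localization on $\sP(S)$ commutes with forgetting transfers. Localizing and inverting $G$ gives the $\infty$-category of $\MGL$-modules. This yields a left adjoint $\Str$ to $\omega^\infty$, from $\sP(S)$ to $\MGL$-modules, with $\Str h(Y)=\MGL\wedge Y_+$. The spectrum $\Str N$ is effective and is presented by the $\Gm$-prespectrum $(N\otimes G^{\otimes n})_n$. If $N$ is the group completion of a presheaf of spaces $M$ with transfers, then $\Str N\simeq\Sigma^\infty_\fr M$ \cite[\S4.1]{EHKSY}.
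\item[(F2)] Pullback of framed motivic spaces commutes with forgetting transfers \cite[Lemma~16]{Hoy}.
\item[(F3)] For $E\in\SH(S)$, the functor $\Gamma(-,E)$ is a finitary cdh sheaf on $S$-schemes and satisfies Milnor excision \cite{Cis,EHIK2}. The cdh $\infty$-topos of a scheme of valuative dimension $d$ has homotopy dimension at most $d$, and henselian valuation rings give a conservative family of points \cite{EHIK1}.
\item[(F4)] If $S$ is noetherian of finite dimension, pullback to the residue fields is conservative on $\SH(S)$ \cite[Proposition~B.3]{BH}.
\end{enumerate}

Fix a $\Gm$-gerbe on $S$ with class $\alpha$. We keep the letter $\alpha$ for all of its pullbacks. For a henselian local ring $R$ with residue field $\kappa$ one has $H^2_\et(R,\Gm)=\mathrm{Br}(R)=\mathrm{Br}(\kappa)$ \cite[IV.2]{Milne}. So $\alpha$ is Nisnevich-locally the class of an Azumaya algebra, and twisted sheaves are then modules over this algebra.

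Let $\Vect^\alpha$ be the stack of twisted vector bundles and $K_\oplus^\alpha\in\sP(S)$ its group completion, with transfers given by pushforward. The rank of a twisted bundle is computed after an \'etale-local trivialization of the gerbe. Over a field, $\ind(\alpha)$ is the least positive rank.

\begin{defn}
For an $S$-scheme $Y$, let $\Z^\alpha(Y)$ be the group of locally constant functions $n\colon Y\to\Z$ such that $\ind(\alpha_{\kappa(y)})$ divides $n(y)$ for all $y\in Y$.
\end{defn}

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item The rank identifies $\Z^\alpha$ with the Nisnevich sheafification of $\pi_0K^\alpha_\oplus$. In particular $\Z^\alpha$ is a subsheaf with transfers of $\Z$, and it takes the same value on a henselian local ring and on its residue field.
\item If $Y$ is regular and connected with generic point $\xi$, then $\Z^\alpha(Y)=\ind(\alpha_\xi)\Z$. If $S$ is the spectrum of a field, $\Z^\alpha$ is a motivic presheaf of spectra and $\Omega_\Gm\Z^\alpha=0$.
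\end{enumerate}
\end{lem}

\begin{proof}
Over a henselian local ring, the isomorphism classes of finitely generated projective modules over an Azumaya algebra are the same as over the residue field, by lifting of idempotents. This gives (1).

Over a henselian discrete valuation ring, a twisted vector space on the generic point contains a lattice. Hence the index at the closed point of any discrete valuation ring divides the generic index. A regular system of parameters joins $\xi$ to any point of $Y$ by a chain of such rings, which gives the formula in (2). A presheaf that is the sum of its values at generic points satisfies Nisnevich excision. Finally, the index is unchanged by purely transcendental extensions.
\end{proof}

By (2), $\Z^\alpha$ is the sheaf of \cite{KL,ENY} when the base is regular.

The presheaf $\KH^\alpha$ is the $\A^1$-localization of the nonconnective K-theory of twisted perfect complexes. It has transfers and satisfies Nisnevich descent. Multiplication by $1-[\Oo(-1)]$ is an equivalence $\KH^\alpha\simeq\Omega_\T\KH^\alpha$. For these facts see \cite[\S\S3--4]{ENY}; the compact generation needed for a general gerbe is proved in \cite{Toen}. We obtain a $\T$-periodic spectrum $\KGL^\alpha=(\KH^\alpha,\KH^\alpha,\dots)$.

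\begin{defn}
We put $\kgl^\alpha=\Str K^\alpha_\oplus$ and $\HZ^\alpha=\Str\Z^\alpha\simeq\Sigma^\infty_\fr\Z^\alpha$, and
\[
H^i_\mot(X;\Z^\alpha(n))=\pi_{2n-i}\Gamma(X,\Sigma^n_\T\HZ^\alpha).
\]
\end{defn}

Multiplication by $1-[\Oo(-1)]$ also defines a map $K_\oplus^\alpha\to\Omega_\T K^\alpha_\oplus$ in $\sP(S)$. So we have maps of $\MGL$-modules
\[
\beta\colon\Sigma_\T\kgl^\alpha\to\kgl^\alpha,\qquad
\rk\colon\kgl^\alpha\to\HZ^\alpha,\qquad
\kgl^\alpha[\beta^{-1}]=\colim_n\Sigma_\T^{-n}\kgl^\alpha\to\KGL^\alpha.
\]
The next statement extends the base change results of \cite[\S4]{ENY}.

\begin{prop}\label{prop:bc}
The spectra $\kgl^\alpha$, $\HZ^\alpha$ and $\KGL^\alpha$ are stable under arbitrary base change. On regular noetherian schemes, $K^\alpha\simeq\KH^\alpha$.
\end{prop}

\begin{proof}
The claims are Nisnevich-local. The stack $\Vect^\alpha_n$ of twisted bundles of rank $n$ is smooth with affine diagonal, being an \'etale form of $B\GL_n$. Over an affine base it is therefore left Kan extended from smooth algebras \cite[Proposition~A.0.4]{EHKSY}. So it is stable under base change as a Nisnevich sheaf on smooth schemes. The same holds for its image $\mathcal U_n$ in the final sheaf, which is the colimit of the \v Cech nerve, since pullback preserves colimits and finite products. By Lemma~\ref{lem:Z}, $\Z^\alpha=\coprod_{n\in\Z}\mathcal U_{|n|}$. Now (F1) and (F2) give the claim for $\kgl^\alpha$ and $\HZ^\alpha$.

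For the rest, let $p\colon P\to S$ be a Severi--Brauer scheme of class $\alpha$. It carries a twisted line bundle $L$. The functors $p^*(-)\otimes L^{-1}$ and $Rp_*(-\otimes L)$ exhibit $K^\alpha$ as a natural retract of $K(P\times_S-)$, and $\KGL^\alpha$ as a natural retract of $p_*\KGL_P$. The last spectrum is stable under base change, because $p$ is proper and $\KGL$ is stable under base change \cite{Cis}. Finally, $K\simeq\KH$ on regular noetherian schemes.
\end{proof}

\section{Functors with transfers on Berkovich spectra}\label{sec:berk}

In this section and the next, $V$ is a valuation ring of rank one, with fraction field $K$, residue field $\kappa$ and absolute value $|\cdot|$. Fix $\pi\in K$ with $0<|\pi|<1$. A \emph{radius} is a positive real number with a positive power in $|K^\times|$; radii are dense in $\mathbf R_{>0}$. The henselization of a $V$-algebra $A$ along $\pi$ is $A^h$.

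\begin{defn}
Let $\sN$ be the category of commutative $K$-algebras $R$ with a non-archimedean power-multiplicative $K$-algebra seminorm such that $R^\circ=\{|f|\le1\}$ is henselian along $\pi$. Morphisms are the $K$-algebra maps that do not increase seminorms. The \emph{spectrum} $M(R)$ is the space of multiplicative seminorms bounded by the given one. We call $R$ a \emph{point} if $M(R)$ has one element.
\end{defn}

The space $M(R)$ is compact Hausdorff, $|f|=\max_{x\in M(R)}|f(x)|$, and an element without zeros on $M(R)$ is invertible in the completion \cite[\S\S1.2--1.3]{Berk}. Such an element is invertible in $R$, as $1+\pi R^\circ$ consists of units. The henselian condition depends only on the nonunital ring $R^{\circ\circ}=\{|f|<1\}=\sqrt{\pi R^\circ}$, and passes to smaller ideals \cite{Gabber}. In particular, a point is a henselian local ring whose maximal ideal is the kernel of the seminorm. We record some constructions.

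\begin{enumerate}
\item[(N1)] For a $V$-algebra $A$, give $A_\eta=A^h[1/\pi]$ the largest seminorm of the above kind that is at most $1$ on $A^h$. Then $|f|<1$ if and only if a power of $f$ comes from $\pi A^h$. So $A_\eta^{\circ\circ}$ is the radical of $\pi$ in the integral closure of $A^h$, and $A_\eta\in\sN$. The functor $A\mapsto A_\eta$ is left adjoint to $R\mapsto R^\circ$. We write $R\{s\}=R^\circ[s]_\eta$, and likewise $R\{t^{\pm1}\}$ and $R\{\Delta^\bullet\}$.
\item[(N2)] Filtered colimits in $\sN$ are computed on underlying rings, with the infimum seminorm. The functor $M$ turns them into limits.
\item[(N3)] A finite algebra $B$ over $R\in\sN$ equals $(B_0)_\eta$ for a finite $R^\circ$-algebra $B_0$, and so lies in $\sN$. A ring map from $B$ to an object of $\sN$ is a morphism if and only if its restriction to $R$ is one. Hence base change of finite algebras is the ordinary tensor product.
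\item[(N4)] A \emph{Laurent set} $C\subset M(R)$ is an intersection of sets $\{|\phi_i|\le1\}$, where $\phi_i=f_i^{\pm1}$ and $f_i\in R$. The object $R_C=R^\circ[\phi_i]_\eta$ has spectrum $C$, and is initial among the objects under $R$ whose spectrum maps to $C$. So $C\mapsto R_C$ turns cofiltered intersections into colimits. Every $x\in M(R)$ has a basis of Laurent neighborhoods, and $R_x$ is a point.
\item[(N5)] If $|f|$ is nowhere $1$ on $M(R)$, then $R=R_{\{|f|\le1\}}\times R_{\{|f|\ge1\}}$. Indeed, $(1+f)^{-1}$ is idempotent modulo $R^{\circ\circ}$, and idempotents lift.
\item[(N6)] Suppose that $A=A^h$ and that $B$ is a finitely presented $A$-algebra with $B/\pi$ finite over $A/\pi$. Then $B^h$ is finite over $A$ and is a direct factor of $B$. This is Zariski's main theorem combined with lifting of idempotents.
\end{enumerate}

Let $\A^\an_R$ be the space of multiplicative seminorms on $R[y]$ lying over $M(R)$. Its Laurent subsets are defined using $f_i\in R[y]$. A compact one $C$ is contained in a disc, and has a ring $\Oo(C)\in\sN$ as in (N4). For a radius $r$, the condition $|\phi|\le r$ has the form $|c\phi^N|\le1$ with $c\in K^\times$, so it is a Laurent condition.

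\begin{lem}\label{lem:finite}
Let $\Omega=\{|\phi_1|\le1,\dots,|\phi_m|\le1\}\subset\A^\an_R$ be a Laurent set with $\phi_1=cy^N$, where $c\in K^\times$ and $N\ge1$. Let $D$ be finite syntomic over $\Oo(\Omega)$, and let $g\in D$ be such that all $|\phi_i|<1$ at the zeros of $g$. Then $D/g$ is finite syntomic over $R$, and its seminorm is that of a finite $R$-algebra.
\end{lem}

\begin{proof}
Put $A=R^\circ[x_1,\dots,x_m]$. Via $x_i\mapsto\phi_i$, the smooth relative curve $R[y,\phi_i]$ is finite over $A[1/\pi]$, and $\Oo(\Omega)=R[y,\phi_i]\otimes_AA^h$ by the universal properties. Choose a finite, finitely presented $A^h$-algebra $B$ with $B[1/\pi]=D/g$. By the hypothesis and (N1), after dividing $B$ by finitely many $\pi$-power torsion elements we may assume that the $x_i$ are nilpotent in $B/\pi$.

Descend $B$, $D$ and $g$ to an \'etale neighborhood of $V(\pi)\subset\Spec A$. We get a finitely presented $R^\circ$-algebra $B_1$ with $B_1^h=B$ and $B_1[1/\pi]=D_1/g$, where $D_1$ is syntomic of relative dimension one over $R$. As $B_1/\pi$ is finite over $R^\circ/\pi$, (N6) shows that $B$ is finite over $R^\circ$ and is a factor of $B_1$. A hypersurface in a syntomic relative curve is syntomic wherever it is quasi-finite.
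\end{proof}

\begin{defn}
A functor $H\colon\sN\to\mathrm{Ab}$ is \emph{admissible} if it is finitary, preserves finite products, inverts the maps $R\to R\{s\}$, and is equipped with transfers. By transfers we mean homomorphisms $\tr_B\colon H(B)\to H(R)$ for finite syntomic $R$-algebras $B$ that are compatible with base change, additive in $B$, and the identity for $B=R$. We call $H$ \emph{null} if it vanishes on points.
\end{defn}

Until the end of the proof of Proposition~\ref{prop:MV}, we fix an admissible $H$ and a point $R$. For a compact Laurent set $C\subset\A^\an_R$ we abbreviate $H(\Oo(C))$ to $H(C)$. We will prove a Mayer--Vietoris property using an analogue of Cauchy's integral formula.

A \emph{domain} is a set $\Omega$, presented as in Lemma~\ref{lem:finite}, whose level sets $\{|\phi_i|=1\}$ are pairwise disjoint. Its \emph{interior} is defined by the strict inequalities. Its \emph{edges} are the sets $\gamma_i=\Omega\cap\{|\phi_i|=1\}$, each taken together with its function $\phi_i$. If $|f|$ is nowhere $1$ on an edge, we also call its two parts $|f|\le1$ and $|f|\ge1$ edges.

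Disjointness of level sets holds for generic radii. Indeed, any $f,g\in R[y]$ satisfy a nontrivial polynomial relation over the residue field of $R$. Where $fg\ne0$, two monomials of this relation have the same absolute value, so $(|f|,|g|)$ lies on a finite union of curves in $\mathbf R_{>0}^2$. Thus every compact Laurent set is the cofiltered intersection of the domains containing it in their interior.

Let $(\gamma,\phi)$ be an edge, $a\in H(\gamma)$, and $X$ a compact Laurent set disjoint from $\gamma$. Put $S=\Oo(X)$ and let $x\in S$ be the coordinate. For a radius $\rho>1$, define the band $\gamma_\rho$ by relaxing $|\phi|=1$ to $\rho^{-1}\le|\phi|\le\rho$. If $\rho$ is close to $1$, then $a$ extends to $\gamma_\rho$, the band misses $X$, and its other defining inequalities are strict. On its preimage $\gamma_{\rho,S}\subset\A^\an_S$, the function $|y-x|$ is bounded above and away from zero. So the zeros there of $1+\phi^n(y-x)$ and of $1+\phi^n$ approach $|\phi|=1$ as $n\to\infty$. By Lemma~\ref{lem:finite}, for large $n$ we can set
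\[
\int_\gamma a=\tr_{\Oo(\gamma_{\rho,S})/(1+\phi^n(y-x))}(a)-\tr_{\Oo(\gamma_{\rho,S})/(1+\phi^n)}(a)\in H(X).
\]
We regard this as a sequence in $n$, and \emph{equalities of integrals are meant for all large $n$}. In this sense the integral is independent of $\rho$ and of the extension of $a$. It is compatible with shrinking $X$, additive in $a$, and additive for the subdivision of edges by (N5).

\begin{lem}\label{lem:cauchy}
Let $\Omega$ be a domain with edges $\gamma_i$ and let $a\in H(\Omega)$. Then $\sum_i\int_{\gamma_i}a$ equals $a|_X$ if $X$ lies in the interior of $\Omega$, and equals $0$ if $X\cap\Omega=\varnothing$.
\end{lem}

\begin{proof}
Extend $a$ to $\Omega'=\{|\phi_i|\le\rho\text{ for all }i\}$. Take $\rho$ so close to $1$ that the bands $\Omega'\cap\{|\phi_i|\ge\rho^{-1}\}$ miss each other and $X$, and that $\Omega'$ misses $X$ in the second case. Consider in $\Oo(\Omega'_S)$ the elements
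\[
g_0=\prod_i\bigl(1+\phi_i^n(y-x)\bigr),\qquad g_1=(y-x)\prod_i(1+\phi_i^n).
\]
Where $|\phi_i|=\rho$, we have $|\phi_j|<\rho^{-1}$ for $j\ne i$. So for large $n$ both $g_0$ and $g_1$ have the dominant term $\phi_i^n(y-x)$ there. By Lemma~\ref{lem:finite}, the element $(1-s)g_0+sg_1$ defines a finite syntomic $S\{s\}$-algebra. Therefore the transfers of $a$ along the zero loci of $g_0$ and $g_1$ agree. The factors of $g_0$ have pairwise disjoint zero loci, and so do those of $g_1$. Both transfers thus split as sums over the factors. The factor $y-x$ contributes $a|_X$ in the first case and $0$ in the second.
\end{proof}

\begin{prop}\label{prop:MV}
Let $C\subset\A^\an_R$ be a compact Laurent set and $f\in R[y]$. Put $C_1=C\cap\{|f|\le1\}$ and $C_2=C\cap\{|f|\ge1\}$. The following sequence is exact:
\[
0\to H(C)\to H(C_1)\oplus H(C_2)\to H(C_1\cap C_2)\to0.
\]
\end{prop}

\begin{proof}
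Let $\Omega$ be a domain containing $C$ in its interior, and write $\Omega[r,r']=\Omega\cap\{r\le|f|\le r'\}$. Choose generic radii $r_1<r_2<1<r_3<r_4$, so that all the sets below are domains. Since $H$ is finitary, we can take $\Omega$ so small and the $r_i$ so close to $1$ that the classes and relations under consideration extend as indicated. Subdivide the edges of $\Omega$ according to the position of $|f|$ among the $r_i$, and call the pieces \emph{outer edges}. They miss $C$.

A class on $C_1\cap C_2$ extends to $\Omega[r_1,r_4]$. Each edge of this domain misses $C_1$ or $C_2$, so the integral over it is defined on $C_1$ or on $C_2$. Lemma~\ref{lem:cauchy} gives surjectivity on the right.

A class on $C$ that vanishes on $C_1$ and $C_2$ extends to a class on $\Omega$ that vanishes on $\Omega[0,r_4]$ and $\Omega[r_1,\infty]$. It then vanishes on every outer edge, and hence on $C$ by Lemma~\ref{lem:cauchy}.

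Finally, let $a_1\in H(\Omega[0,r_4])$ and $a_2\in H(\Omega[r_1,\infty])$ agree on $\Omega[r_1,r_4]$. They define a class on every outer edge. Let $a\in H(C)$ be the sum of the integrals of these classes. Take $X=C_1$, add the formulas of Lemma~\ref{lem:cauchy} for $\Omega[0,r_4]$ and $\Omega[r_3,\infty]$, and subtract the one for $\Omega[r_3,r_4]$. The edges $|f|=r_3$ and $|f|=r_4$ cancel, and every outer edge is counted once. Hence $a|_{C_1}=a_1|_{C_1}$. The same argument with $r_1,r_2$ gives $a|_{C_2}=a_2|_{C_2}$.
\end{proof}

For any $R\in\sN$ and a finitary functor $H$, let $\widetilde H$ be the sheaf on $M(R)$ associated with $U\mapsto H(R_{\hat U})$, where $\hat U$ is the smallest Laurent set containing $U$. Its stalk at $x$ is $H(R_x)$. The complex $R\Gamma(M(R),\widetilde H)$ is functorial in $R$.

\begin{prop}\label{prop:coh}
Let $H$ be admissible.
\begin{enumerate}
\item If $R$ is a point and $C\subset\A^\an_R$ is a compact Laurent set, then $H(\Oo(C))\simeq R\Gamma(C,\widetilde H)$.
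\item The functors $H^i\colon R\mapsto H^i(M(R),\widetilde H)$ are admissible, and $H\to H^0$ respects transfers.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $D(C)$ be the cone. It vanishes if $C$ has at most one element, turns cofiltered intersections into colimits, and has Mayer--Vietoris sequences by Proposition~\ref{prop:MV}. Suppose $D\ne0$, and take a nonzero class in the lowest cohomological degree that occurs for any $C$. By Zorn's lemma there is a minimal Laurent set $C$ on which it is nonzero. Two points of $C$ are separated by inequalities $|f|<1$ and $|f|>1$. The class vanishes on the resulting proper subsets $C_1$ and $C_2$, and hence on $C$ by minimality of the degree. This is a contradiction.

(2) The $H^i$ preserve finite products. They are finitary by (N2) and the continuity of sheaf cohomology on compact Hausdorff spaces. The fiber of $M(R\{s\})\to M(R)$ over $x$ is $M(R_x\{s\})$, and by (1) its cohomology is $H(R_x\{s\})=H(R_x)$. Proper base change gives $H^i(R)=H^i(R\{s\})$.

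If $B$ is finite syntomic over $R$, the map $q\colon M(B)\to M(R)$ has finite fibers, so $q_*$ is exact. By (N5), $B\otimes_RR_x$ is the product of the $B_{x'}$ with $q(x')=x$. Thus $q_*\widetilde H$ is the sheaf associated with $U\mapsto H(B\otimes_RR_{\hat U})$. The transfers of $H$ define a map $q_*\widetilde H\to\widetilde H$, which induces transfers on $H^i$.
\end{proof}

\section{Nearby cycles of suspension spectra}\label{sec:nearby}

Let $j\colon\Spec K\to\Spec V$ and $i\colon\Spec\kappa\to\Spec V$ be the inclusions. We will compute $\omega^\infty i_*i^*j_*\Str N$ for $N\in\sP(K)$. For a functor $F$ on $\sN$, let $F_V$ be the presheaf $\Spec A\mapsto F(A_\eta)$ on smooth affine $V$-schemes. The first step is a form of Quillen's trick \cite{Quillen}.

\begin{lem}\label{lem:null}
If $H$ is admissible and null, then $H_V$ is Zariski-locally zero.
\end{lem}

\begin{proof}
A bar denotes base change to $\kappa$. Let $A$ be smooth over $V$, let $a\in H(A_\eta)$, and let $O$ be the local ring of $A$ at a closed point $z$ of the special fiber. It suffices to show that $a$ vanishes in $H(O_\eta)$. We may assume that $\bar A$ is integral, of dimension $d$. The local ring of $A$ at the generic point of $\bar A$ is a valuation ring with the same value group as $V$, so it gives a point of $\sN$. Hence $a$ vanishes on $A[1/f]_\eta$ for some $f$ with $\bar f\ne0$. We may assume $f(z)=0$.

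By Noether normalization, choose $u_1,\dots,u_d\in\bar A$ such that $\bar A$ is finite over $\kappa[u_1,\dots,u_d]$ and $\bar A/f$ is finite over $\kappa[u_1,\dots,u_{d-1}]$. Replacing each $u_l$ by a monic polynomial in it, we arrange that $u_l(z)=0$. Let $t_1,\dots,t_d\in\bar A$ be \'etale coordinates at $z$, and put $p_l=t_l+u_l^N$. For large $N$ the $p_l$ are \'etale coordinates at $z$ and have both finiteness properties of the $u_l$. This follows from the valuative criterion for integrality: for a valuation trivial on $\kappa$ with $\mu=\max|u_l|>1$, the $|t_l|$ are bounded by a fixed power of $\mu$, so that $\max|p_l|>1$. For $\bar A/f$ one uses only $l<d$.

Lift the $p_l$ to $A$ and put $C=O\otimes_{V[p_1,\dots,p_{d-1}]}A$. Along its special fiber, $C$ is a syntomic relative curve over $O$. It is smooth along the diagonal section $C\to O$, whose ideal $I$ is therefore invertible. The ring $\bar C$ is finite over $\bar O[p_d]$, and $\bar C/f\bar I$ is finite over $\bar O$, hence semilocal. Choose $e\in\bar I$ generating $\bar I/f\bar I^2$, and a nonconstant monic $P\in\bar O[p_d]$ lying in $f\bar I$. Put
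\[
\bar g_0=e+P^{N'},\qquad\bar g_1=1+P^{N'}\qquad(N'\gg0).
\]
Then $\bar C/\bar g_0=\bar O\times\bar D$, and $f$ is a unit in $\bar D$ and in $\bar C/\bar g_1$. Lift these elements to $g_0\in I$ and $g_1\in C$, and let $g=(1-s)g_0+sg_1$. The element $(1-s)e+s$ satisfies an integral equation over $\bar O[s][p_d]$. Substituting $-P^{N'}$ for it gives an integral equation for $p_d$ over $\bar O[s]$. So $\bar C[s]/\bar g$ is finite over $\bar O[s]$.

By (N6), $B=(C[s]/g)^h$ is finite syntomic over $O[s]^h$. Its fiber at $s=0$ is $O^h\times D$, where $A\to O^h$ is the canonical map. Since $f$ is a unit in $D$ and in the fiber at $s=1$, the class $\tr_{B_\eta}(a)\in H(O_\eta\{s\})$ restricts to $a$ at $s=0$ and to zero at $s=1$.
\end{proof}

\begin{prop}\label{prop:strict}
Let $F\colon\sN\to\Sp_{\ge0}$ have admissible homotopy groups. Then $L_\Nis F_V$ is motivic, and $L_\Nis\Omega_\Gm F_V\simeq\Omega_\Gm L_\Nis F_V$.
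\end{prop}

\begin{proof}
Postnikov towers of Nisnevich sheaves converge on schemes of finite Krull dimension \cite[\S3]{CM}. So we may assume that $F=H$ is discrete. Put $\mathcal H(A)=R\Gamma(M(A_\eta),\widetilde H)$. This presheaf is $\A^1$-invariant by Proposition~\ref{prop:coh}(2).

Let $A\to A'$ be \'etale with $A/f\simeq A'/f$. A map $A\to R^\circ$ with $|f|<1$ extends uniquely to $A'$, as $R^\circ$ is henselian along $f$. So $A_\eta$ and $A'_\eta$ have the same localizations to $\{|f|\le r\}$ for all radii $r<1$. This identifies the open subsets $\{|f|<1\}$ of the two spectra, together with their sheaves. Their closed complements are $M(A[1/f]_\eta)$ and $M(A'[1/f]_\eta)$. Hence $\mathcal H$ satisfies affine Nisnevich excision, and is a Nisnevich sheaf \cite[Proposition~2.3.2]{AHW}.

The homotopy groups of the cone of $H_V\to\mathcal H$ come from null admissible functors. The same holds after applying $\Omega_\Gm$, by Proposition~\ref{prop:coh}(1) for $C=\{|y|=1\}$. By Lemma~\ref{lem:null}, $L_\Nis H_V\simeq\mathcal H$ and $L_\Nis\Omega_\Gm H_V\simeq\Omega_\Gm\mathcal H$.
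\end{proof}

\begin{defn}
For $F\colon\sN\to\Sp$ put $F^a(R)=|F(R\{\Delta^\bullet\})|$. For $N\in\sP(K)$, let $\Psi N$ be the Nisnevich sheaf on $\Sm_V$ associated with
\[
\psi N\colon\Spec A\mapsto|N(A_\eta\{\Delta^\bullet\})|.
\]
\end{defn}

The second definition makes sense because $A_\eta\{\Delta^q\}$ is ind-smooth over $K$. As for the usual singular construction, $F\to F^a$ is the universal map to a functor that inverts all $R\to R\{s\}$. The functor $\Psi$ preserves colimits. For $Y\in\Sm_K$, the functor $h(Y)$ is defined on all of $\sN$. We have $\psi h(Y)=(h(Y)^a)_V$, and the homotopy groups of $h(Y)^a$ are admissible by (N2) and (N3).

\begin{prop}\label{prop:Psi}
For $N\in\sP(K)$, the sheaf $\Psi N$ is motivic and $\Omega^m_\Gm\Psi N\simeq L_\Nis\Omega^m_\Gm\psi N$ for all $m\ge0$. The functor $\Psi$ inverts motivic equivalences.
\end{prop}

\begin{proof}
The first two claims are stable under colimits and shifts in $N$, and hold for $h(Y)$ by repeated use of Proposition~\ref{prop:strict}. Scaling the coordinate of $\A^1$ by $s$ shows that $h(Y\times\A^1)^a\simeq h(Y)^a$.

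It remains to show that $\Psi$ kills $F=\cofib(|h(U_\bullet)|\to h(Y))$, where $U_\bullet$ is the \v Cech nerve of a Nisnevich cover $U\to Y$. A finite scheme $Z$ over a henselian local ring is a sum of henselian local schemes, so $U(Z)\to Y(Z)$ is surjective. Hence $F$ vanishes on points. The homotopy groups of $F^a$ are admissible, and by Lemma~\ref{lem:null} it suffices to prove that they are null.

Otherwise, let $H=\pi_nF^a$ be the first one that is not null. Sheafifying $\tau_{\le n}F^a$ on $M(R)$ gives a natural map
\[
\theta\colon F^a(R)\to R\Gamma(M(R),\widetilde H)[n],
\]
which is an isomorphism on $\pi_n$ when $R$ is a point. Its restriction to $F$ is zero, because it factors through the sheafification of $\tau_{\le n}F$, which has zero stalks. The target of $\theta$ inverts $R\to R\{s\}$ by Proposition~\ref{prop:coh}. So $\theta=0$ by the universal property of $F^a$, a contradiction.
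\end{proof}

The next proof adapts Voevodsky's cancellation argument \cite{Voe10}.

\begin{prop}\label{prop:cancel}
For $N\in\sP(K)$, the natural map $\Psi N\to\Omega_\Gm\Psi(N\otimes G)$ is an equivalence.
\end{prop}

\begin{proof}
We may assume $N=h(Y)$. The map is induced by the natural transformation
\[
\sigma\colon h(Y)^a(R)\to h(Y\times\Gm)^a(R\{t^{\pm1}\}),\qquad Z\mapsto(Z,t)-(Z,1),
\]
where the second entry is the map to $\Gm$.

For a radius $r>1$ and a real number $c\ge r$, let $P_{r,c}(R)$ be the following groupoid. An object is a finite syntomic scheme $Z$ over $\Oo(\{r^{-1}\le|t|\le r\})$, where the annulus lies in $\A^\an_R$, together with a map $Z\to Y$ and a unit $f$ on $Z$ satisfying $|f^{\pm1}|\le c$. By (N4), the filtered colimit of $P_{r,c}(R)$ for $r\to1$ and $c\to\infty$ is $\FSyn(R\{t^{\pm1}\},Y\times\Gm)$. The map $\sigma$ lifts compatibly to every $(P_{r,c}^{\mathrm{gp}})^a$. Choose $n$ with $r^n>c$. By Lemma~\ref{lem:finite}, the formula
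\[
\rho(Z,f)=[V(t^n+1)\subset Z]-[V(t^n+f)\subset Z]
\]
defines a natural transformation $\rho\colon(P_{r,c}^{\mathrm{gp}})^a\to h(Y)^a$.

The composite $\rho\sigma$ is multiplication by $[V(t^n+1)]-[V(t^{n-1}+1)]$. Monic integer polynomials of degree $m$ are linearly homotopic to $t^{m-1}(t-1)$. By induction, multiplication by the zero scheme of such a polynomial is multiplication by $m$ on homotopy groups. Thus $\rho\sigma=\id$ on homotopy groups, at every stage $(r,c)$. It follows that $\sigma$ is injective on homotopy groups, for all $Y$ and $R$.

For surjectivity, let $R=O_\eta$ with $O$ a henselian local ring of a smooth $V$-scheme. Let $\Pi_m$ denote the homotopy groups of the stalk of $\Omega^m_\Gm\Psi(h(Y)\otimes G^{\otimes m})$ at $O$. By Proposition~\ref{prop:Psi}, this is the reduced summand of
\[
\pi_*h(Y\times\Gm^m)^a(R\{t_1^{\pm1},\dots,t_m^{\pm1}\}).
\]
The cyclic permutation of $\Gm^{\wedge3}$ is the identity in motivic $S^1$-spectra. Since $\Psi$ inverts motivic equivalences and has motivic values, the simultaneous cyclic permutation of the source variables $t_l$ and the target variables $f_l$ acts trivially on $\Pi_3$.

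Let $\xi\in\Pi_1$. Write $\xi\cdot1\in\Pi_2$ for the result of placing $\xi$ in the variables $(t_1,f_1)$ and applying $\sigma$ in $(t_2,f_2)$, and similarly for other positions. We have shown that $\xi\cdot1\cdot1=1\cdot\xi\cdot1$. By injectivity, $\xi\cdot1=1\cdot\xi$. Lift $\xi$ and this equality to some stage $(r,c)$ with respect to $(t_1,f_1)$, and apply $\rho$ in these variables. It commutes with $\sigma$ in $(t_2,f_2)$, so we obtain $\sigma(\rho\xi)=\xi$.
\end{proof}

By the localization theorem \cite{MV}, $i_*i^*$ is the reflection onto the objects that vanish over $K$. This holds both for motivic presheaves of spectra and in $\SH(V)$.

\begin{thm}\label{thm:nearby}
For $N\in\sP(K)$ there are natural equivalences, under $j_*L_\mot N$,
\[
\Psi N\simeq i_*i^*j_*L_\mot N\simeq\omega^\infty i_*i^*j_*\Str N.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:Psi} we may assume that $N$ is motivic. The map $N(A[1/\pi])\to N(A_\eta)$ of presheaves on smooth $V$-algebras is an equivalence on Nisnevich stalks at points of special fibers. Its sheafified cone is therefore in the image of $j_\sharp$, and has no maps to sheaves that vanish over $K$. Moreover, $\Psi N$ is obtained from its target by applying $L_\Nis L_{\A^1}$. Since $\Psi N$ is motivic and vanishes over $K$, the first equivalence follows.

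Put $N_n=L_\mot(N\otimes G^{\otimes n})$. The functor $j_*$ commutes with $\Omega_\Gm$ and filtered colimits, hence with spectrification. So the prespectrum $(j_*N_n)_n$ presents $j_*\Str N$. Applying the reflection levelwise, we see that $(\Psi N_n)_n$ presents $i_*i^*j_*\Str N$. By Propositions~\ref{prop:Psi} and~\ref{prop:cancel}, this is already an $\Omega$-spectrum of motivic presheaves.
\end{proof}

\begin{cor}\label{cor:fields}
For any field $k$ and $N\in\sP(k)$, we have $L_\mot N\simeq\omega^\infty\Str N$.
\end{cor}

\begin{proof}
Let $E$ be a motivic presheaf of spectra, or a motivic spectrum, over $k$. Let $p\colon\A^1_k\to\Spec k$ be the projection, $i$ the zero section and $u$ its open complement. We have $p_*u_\sharp u^*p^*E=\fib(p_*p^*E\to i^*p^*E)=0$. Hence $p_*u_*u^*p^*E\simeq i^*u_*u^*p^*E$, and the right side can be computed over $V=k[\pi]_{(\pi)}$. That is, $E(\Gm\times-)\simeq i^*j_*E_K$. By Theorem~\ref{thm:nearby}, the map $L_\mot N\to\omega^\infty\Str N$ is an equivalence on $\Gm\times Y$ for all $Y\in\Sm_k$. It is then an equivalence on the retract $Y$.
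\end{proof}

\begin{cor}\label{cor:square}
Let $V$ be henselian, and let $E\in\SH(V)$ satisfy $E_K\simeq\Str N$. For $m\ge0$, the spectrum $\Gamma(V,\Omega^m_\Gm E)$ is the pullback of
\[
(\Omega^m_\Gm L_\mot N)(K)\longrightarrow(\Omega^m_\Gm\psi N)(V)\longleftarrow\Gamma(\kappa,\Omega^m_\Gm E).
\]
\end{cor}

\begin{proof}
By localization, $E$ is the pullback of $j_*j^*E\to i_*i^*j_*j^*E\leftarrow i_*i^*E$. Apply Corollary~\ref{cor:fields}, Theorem~\ref{thm:nearby} and Proposition~\ref{prop:Psi}. Nisnevich sheafification does not change sections over $V$.
\end{proof}

\section{The slices of twisted K-theory}\label{sec:slices}

We first show that twisted motivic cohomology is a zero slice over every base.

\begin{prop}\label{prop:negative}
For every $S$ and $\alpha$ we have $f_1\HZ^\alpha=0$.
\end{prop}

\begin{proof}
We must show that $\Gamma(-,\Omega_\Gm\HZ^\alpha)$ vanishes on $\Sm_S$, and we show that it vanishes on all $S$-schemes. By noetherian approximation, Proposition~\ref{prop:bc} and (F3), it suffices to treat henselian valuation rings $V$. By finitariness we may assume that $V$ has finite rank. For a prime $\mathfrak p$, the square $V=V_{\mathfrak p}\times_{\kappa(\mathfrak p)}V/\mathfrak p$ is a Milnor square of henselian valuation rings. So we may assume that the rank is at most one.

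For fields, the claim follows from Corollary~\ref{cor:fields} and Lemma~\ref{lem:Z}. In rank one, Corollary~\ref{cor:square} reduces us to showing that $(\Omega_\Gm\psi\Z^\alpha)(V)=0$.

Let $A$ be the coordinate ring of $\Delta^q_V$ or of $\Gm\times\Delta^q_V$. Then $A^h$ is integrally closed in $A_\eta$ and has connected special fiber, so $\Spec A_\eta$ is connected. It also has a $K$-point. The maps $\Z^\alpha(K)\to\Z^\alpha(A_\eta)\to\Z^\alpha(K)$ are then inclusions of subgroups of $\Z$, hence equalities. Thus $\psi\Z^\alpha$ takes the value $\Z^\alpha(K)$ both on $\Spec V$ and on $\Gm\times\Spec V$.
\end{proof}

Next we compute the slices over a field. Put $Q^\alpha=\cofib(\beta\colon\Sigma_\T\kgl^\alpha\to\kgl^\alpha)$.

\begin{lem}\label{lem:kglfield}
Over a field, $\kgl^\alpha\simeq f_0\KGL^\alpha$, $Q^\alpha\simeq s_0\KGL^\alpha$ and $\kgl^\alpha[\beta^{-1}]\simeq\KGL^\alpha$.
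\end{lem}

\begin{proof}
On a smooth affine scheme, $K^\alpha_\oplus$ is the K-theory of a regular noetherian ring, so it agrees with $\KH^\alpha$. Thus $L_\mot K^\alpha_\oplus=\KH^\alpha$. By Corollary~\ref{cor:fields}, the map $\kgl^\alpha\to\KGL^\alpha$ is an equivalence on $\omega^\infty$. Its source is effective, so it is the effective cover. By periodicity $\Sigma^n_\T\kgl^\alpha\simeq f_n\KGL^\alpha$, with transition maps $\beta$. The slice filtration is exhaustive, which gives the last claim.
\end{proof}

Over an imperfect field, a closed subscheme need not be generically smooth. The following lemma substitutes for homotopy purity. It uses the coefficient field argument of \cite[\S5]{ENY}.

\begin{lem}\label{lem:purity}
Let $Y$ be smooth over a finitely generated field, $\alpha\in H^2_\et(Y,\Gm)$, and $E\in\{\HZ^\alpha,Q^\alpha\}$. Let $y\in Y$ have codimension $c$, and let $i$ be the closed point of $\Spec\Oo^h_{Y,y}$. Then $i^!E\simeq\Sigma^{-c}_\T E_{\kappa(y)}$. Consequently, for $W\subset Y$ closed of codimension at least $n$,
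\[
\Gamma_W(Y,\Sigma^m_\T E)=0\quad(m<n),\qquad
\Gamma_W(Y,\Sigma^n_\T\HZ^\alpha)\simeq\bigoplus_{y\in W\cap Y^{(n)}}\Z^\alpha(\kappa(y)).
\]
\end{lem}

\begin{proof}
The field $\kappa(y)$ is separably generated over the prime field, so it lifts to $R=\Oo^h_{Y,y}$. Regular parameters identify $R$ with the henselization of $\A^c_{\kappa(y)}$ at the origin. Since $H^2_\et(R,\Gm)=\mathrm{Br}(\kappa(y))$, the gerbe on $R$ is pulled back from $\kappa(y)$. By Proposition~\ref{prop:bc}, so is $E_R$. The formula for $i^!E$ is now purity for the zero section of $\A^c$.

The filtration of $\Gamma_W(Y,\Sigma^m_\T E)$ by codimension is finite, with graded pieces
\[
\bigoplus_{y\in W\cap Y^{(c)}}\Gamma(\kappa(y),\Sigma_\T^{m-c}E).
\]
These vanish for $c>m$, by Proposition~\ref{prop:negative} and Lemma~\ref{lem:kglfield}. For $c=m$ and $E=\HZ^\alpha$, use Corollary~\ref{cor:fields} and Lemma~\ref{lem:Z}.
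\end{proof}

Let $k$ be a field. For the next lemma we restrict all presheaves to smooth affine $k$-schemes. Call dense open immersions and projections $Y\times\A^1\to Y$ \emph{elementary}. Let $\sL$ be the localizing subcategory of presheaves of spectra generated by the cofibers of the elementary maps. A presheaf is \emph{birational} if it inverts the elementary maps, that is, if it is right orthogonal to $\sL$. The lemma is a variant of the arguments in \cite{BE}.

\begin{lem}\label{lem:bir}
\begin{enumerate}
\item For $N\in\sP(k)$, the presheaf underlying $N\otimes G$ lies in $\sL$.
\item If $\alpha\in\mathrm{Br}(k)$ and $B\in\sP(k)$ is birational, then $\map_{\sP(k)}(\tau_{\ge1}K^\alpha_\oplus,B)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a map of presheaves of spaces an $\sL$-equivalence if its cofiber lies in $\sL$ after applying $\Sigma^\infty_+$. Such maps are closed under colimits and finite products. The spectrum attached to a commutative monoid $M$ is $\colim_n\Sigma^{-n}\Sigma^\infty B^nM$. So an $\sL$-equivalence of commutative monoids induces a map of spectra with cofiber in $\sL$.

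If $U\to Y$ is elementary, then $\FSyn(-,U)\to\FSyn(-,Y)$ is an $\sL$-equivalence. Indeed, it is a colimit, over finite syntomic maps $Z\to T$ with $T$ smooth affine, of the maps of Weil restrictions $R_{Z/T}U\to R_{Z/T}Y$ between smooth affine schemes. For a projection we get a vector bundle. For a dense open immersion we get an open immersion that is dense in each geometric fiber over $T$, since on such a fiber the evaluation map $R_{Z/T}Y\to Y^{|Z|}$ is smooth. Taking $Y\times\Gm\subset Y\times\A^1$ proves (1) for $N=h(Y)$, and hence for all $N$.

For (2), let $A$ be a central simple algebra of class $\alpha$. Each $\GL_n(A)^q$ is a dense affine open subscheme of an affine space, so $B\GL(A)\to*$ is an $\sL$-equivalence. The map $B\GL(A)\to\Omega^\infty\tau_{\ge1}K^\alpha_\oplus$ is a plus construction, and so becomes an equivalence under $\Sigma^\infty_+$. Therefore $\tau_{\ge1}K^\alpha_\oplus\in\sL$.

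Let $\Theta$ be the monad on presheaves of spectra that freely adds transfers, without imposing additivity. It preserves colimits and sends $\Sigma^\infty_+Y$ to $\Sigma^\infty_+\FSyn(-,Y)$. By the above it preserves $\sL$. The bar resolution computes the mapping spectrum in (2) as the totalization of $\map(\Theta^\bullet\tau_{\ge1}K^\alpha_\oplus,B)$, all of whose terms vanish.
\end{proof}

\begin{thm}\label{thm:slices}
Let $S$ be any quasi-compact quasi-separated scheme and $\alpha\in H^2_\et(S,\Gm)$. There is a cofiber sequence
\[
\Sigma_\T\kgl^\alpha\xrightarrow{\beta}\kgl^\alpha\xrightarrow{\rk}\HZ^\alpha,
\]
and for all $n\in\Z$ we have $f_n\KGL^\alpha\simeq\Sigma^n_\T\kgl^\alpha$ and $s_n\KGL^\alpha\simeq\Sigma^n_\T\HZ^\alpha$. In particular, the slice tower of $\KGL^\alpha$ commutes with arbitrary base change.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:negative}, $\rk$ factors uniquely through a map of $\MGL$-modules $Q^\alpha\to\HZ^\alpha$. We claim that this map and $\kgl^\alpha[\beta^{-1}]\to\KGL^\alpha$ are equivalences. By Proposition~\ref{prop:bc} and noetherian approximation, we may assume that $S$ is of finite type over $\Z$. By (F4) we may then assume that it is the spectrum of a finitely generated field. The second map is now an equivalence by Lemma~\ref{lem:kglfield}.

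Let $D$ be the fiber of $Q^\alpha\to\HZ^\alpha$. It satisfies $f_1D=0$, and $\omega^\infty D$ is birational by Lemma~\ref{lem:purity}. By Lemma~\ref{lem:Z}(1), the fiber of $\rk$ is $\Str\tau_{\ge1}K^\alpha_\oplus$. So there is a cofiber sequence
\[
\Sigma_\T\kgl^\alpha\to\Str\tau_{\ge1}K^\alpha_\oplus\to D.
\]
Its second map is zero by Lemma~\ref{lem:bir}(2). Hence $D$ is a retract of a $1$-effective spectrum, and $D=f_1D=0$. This proves the claim.

Over an arbitrary $S$, the cofiber of $\kgl^\alpha\to\KGL^\alpha$ is therefore a filtered colimit of finite extensions of the spectra $\Sigma_\T^{-n}\HZ^\alpha$ with $n\ge1$. These are killed by $f_0$ by Proposition~\ref{prop:negative}, and $f_0$ preserves colimits. Since $\kgl^\alpha$ is effective, it is $f_0\KGL^\alpha$. The remaining statements follow from periodicity and Proposition~\ref{prop:bc}.
\end{proof}

\begin{cor}\label{cor:ss}
Let $X$ have valuative dimension $d<\infty$ and let $\alpha\in H^2_\et(X,\Gm)$. Then $\Gamma(X,f_n\KGL^\alpha)$ is $(n-d-1)$-connective for $n\ge0$. The slice spectral sequence
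\[
E_2^{p,q}=H^{p-q}_\mot(X;\Z^\alpha(-q))\Rightarrow\KH^\alpha_{-p-q}(X)
\]
is concentrated in $q\le0$ and converges strongly. If $X$ is regular noetherian, its abutment is $K^\alpha_{-p-q}(X)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:slices}, $E=f_n\KGL^\alpha$ equals $\Str N$ over every $X$-scheme, where $N=\Sigma^nK^\alpha_\oplus\otimes G^{\otimes n}$ is an $n$-connective presheaf. Its sections over fields are $n$-connective, by Corollary~\ref{cor:fields} and Morel's connectivity theorem \cite{Morel}.

Let $V$ be a henselian valuation ring of finite rank over $X$. By Milnor excision and Corollary~\ref{cor:square}, $\Gamma(V,E)$ is the limit of a finite zigzag whose terms are sections over fields and spectra of the form $(\psi N)(V')$. It is thus the fiber of a map between $n$-connective spectra, and so is $(n-1)$-connective. By finitariness the same holds in any rank, and (F3) gives the bound for $X$.

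Since $\Gamma(X,f_0\KGL^\alpha)=\KH^\alpha(X)$, the bound gives strong convergence. The other claims follow from Theorem~\ref{thm:slices} and Propositions~\ref{prop:negative} and~\ref{prop:bc}.
\end{proof}

\section{Twisted higher Chow groups}\label{sec:cycles}

Let $X$ be smooth, separated and of finite type over a field, and let $\alpha$ be the class of an Azumaya algebra on $X$. The pair descends to a finitely generated field, and the objects compared below commute with the resulting filtered colimit. We therefore assume that all fields are finitely generated.

A closed subset $W\subset X\times\Delta^m$ is \emph{$n$-good} if it meets every face in codimension at least $n$. For $E\in\SH(X)$, the \emph{homotopy coniveau tower} of \cite{Lev08} consists of the spectra
\[
E^{(n)}(X)=\bigl|\colim_{W\ n\text{-good}}\Gamma_W(X\times\Delta^\bullet,E)\bigr|,
\]
which map to $\Gamma(X,E)$ by forgetting supports. For $E=\Sigma^n_\T\HZ$ one obtains Bloch's complex $z^n(X)$. By Lemma~\ref{lem:purity}, for $E=\Sigma^n_\T\HZ^\alpha$ one obtains the subcomplex $z^n_\alpha(X)$ of cycles $\sum m_Z[Z]$ with $m_Z\in\Z^\alpha(\kappa(Z))$. This is the complex of Kahn and Levine. We need the following results about it.

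\begin{enumerate}
\item[(C1)] For $Z\subset X$ closed, the fiber of $z^n_\alpha(X)\to z^n_\alpha(X\setminus Z)$ is the complex of cycles supported over $Z$ \cite[\S6.3]{KL}; see also \cite[Theorem~3.2.1]{Lev08}.
\item[(C2)] Suppose that $\alpha$ comes from the base field. Then $z^n_\alpha(X)\simeq z^n_\alpha(X\times\A^1)$. For a finite set $\sS$ of maps from smooth schemes to $X$, let $z^n_\alpha(X)_\sS$ consist of the cycles whose support stays $n$-good after pullback along each member of $\sS$. If $X$ is affine, then $z^n_\alpha(X)_\sS\simeq z^n_\alpha(X)$. These are \cite[Theorems~3.3.5 and~2.6.2]{Lev06}, applied to $\Sigma^n_\T\HZ^\alpha$ and to the stratifications by fiber dimension.
\item[(C3)] The cycle map from the $n$-th layer of the homotopy coniveau tower of $K^\alpha(X)$ to $z^n_\alpha(X)$ is an equivalence \cite[\S6.1]{KL}. The spectral sequence of \cite[Corollary~6.1.4]{KL} is that of this tower.
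\end{enumerate}

\begin{thm}\label{thm:cycles}
The map $z^n_\alpha(X)\to\Gamma(X,\Sigma^n_\T\HZ^\alpha)$ is an equivalence for all $n$. Moreover, the homotopy coniveau tower of $K^\alpha(X)$ is equivalent to the tower $\Gamma(X,f_\bullet\KGL^\alpha)$.
\end{thm}

\begin{proof}
Let $\Lambda^n(X)$ be the cofiber of the first map. We show that it vanishes for all $X$ and $\alpha$, by induction on $n$. For $n<0$ both sides are zero.

Let $Z\subset X$ be closed and nowhere dense. By (C1), the fiber of $\Lambda^n(X)\to\Lambda^n(X\setminus Z)$ is filtered by codimension. By the formula for $i^!$ in Lemma~\ref{lem:purity}, a point $x\in Z$ of codimension $c\ge1$ contributes $\Lambda^{n-c}(\kappa(x))$, which is zero by induction. So $\Lambda^n$ inverts dense open immersions. It remains to prove that $\Lambda^n(F)=0$ for a field $F$ and $\alpha\in\mathrm{Br}(F)$. For $n=0$ there is no support condition, so assume $n\ge1$.

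We first make the cycle complex functorial. Consider pairs $(U,\sS)$, with $U$ smooth affine over $F$ and $\sS$ as in (C2) containing $\id_U$. A morphism $(U,\sS)\to(U',\sS')$ is a map $f\colon U\to U'$ with $f\circ\sS\subset\sS'$. The complexes $z^n_\alpha(U)_\sS$ form a presheaf on this category. Forgetting $\sS$ is a cocartesian fibration with filtered fibers, so the right Kan extension to smooth affine $F$-schemes is $\sZ(U)=\lim_\sS z^n_\alpha(U)_\sS$. By (C2), the maps $\sZ(U)\to z^n_\alpha(U)_\sS$ are equivalences, naturally in the pair. We obtain a cofiber sequence of presheaves
\[
\sZ\to\omega^\infty\Sigma^n_\T\HZ^\alpha\to\Lambda^n.
\]
The presheaf $\Lambda^n$ is birational and additive, hence motivic. By Corollary~\ref{cor:fields}, the middle term is $L_\mot(\Sigma^n\Z^\alpha\otimes G^{\otimes n})$. So the second map is zero by Lemma~\ref{lem:bir}(1), and $\Lambda^n[-1]$ is a retract of $\sZ$.

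Let $\hat\Delta^a$ be the semilocalization of $\Delta^a_F$ at its vertices. The map $|\Lambda^n(\Delta^\bullet)|\to|\Lambda^n(\hat\Delta^\bullet)|$ is an equivalence between two copies of $\Lambda^n(F)$. It therefore suffices to show that $|\sZ(\Delta^\bullet)|\to|\sZ(\hat\Delta^\bullet)|$ is zero. We compute realizations semisimplicially and take for $\sS$ the set of faces. The source is then the realization of the bisimplicial group $Z(a,b)$ of twisted codimension $n$ cycles on $\Delta^a\times\Delta^b$ that meet all products of faces properly. By (C2), the edge map $|Z(0,\bullet)|\to|Z|$ is an equivalence. By symmetry, so is $|Z(\bullet,0)|\to|Z|$. Cycles in $Z(a,0)$ miss the vertices because $n\ge1$, so they restrict to zero on $\hat\Delta^a$. This completes the induction.

For the second statement, note that $\KGL^\alpha/f_n\KGL^\alpha$ is a colimit of extensions of the spectra $\Sigma^m_\T\HZ^\alpha$ with $m<n$. By Lemma~\ref{lem:purity}, it has no cohomology with $n$-good supports. We get a map of towers
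\[
(\KGL^\alpha)^{(n)}(X)\xleftarrow{\ \sim\ }(f_n\KGL^\alpha)^{(n)}(X)\longrightarrow\Gamma(X,f_n\KGL^\alpha),
\]
which is an equivalence for $n=0$. On the $n$-th layer it factors through $(s_n\KGL^\alpha)^{(n)}(X)=z^n_\alpha(X)$. The first factor sends a twisted sheaf with $n$-good support to its ranks, after d\'evissage, at the points of codimension $n$. It is thus the equivalence (C3). The second factor is the equivalence just proved. Hence the map of towers is an equivalence.
\end{proof}

\end{document}
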